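\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\K}{\Bbbk}
\newcommand{\ka}{\kappa}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\SM}{\mathscr{M}}
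\newcommand{\tri}{\triangleright}
\newcommand{\opp}{\mathrm{op}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}

\title{A sharp finiteness theorem for Hopf Galois orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an $\CH$-Galois $\La$-order in the sense of Hartwig, and let $\Fm\subset\La$ be a maximal ideal of finite codimension. We define a local stabilizer of $\CH$ at $\Fm$. Its dimension $s$ is at most that of Hartwig's stabilizer, and can be finite when the latter is infinite.

We prove that
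(1) the fiber over $\Fm$ always contains a simple left $F$-module;
(2) $F/F\Fm$ has a finite-dimensional generalized $\Fm$-weight space if and only if $s<\infty$;
(3) if $s<\infty$, the multiplicities of $\Fm$ in all simple modules add up to at most $1+b(s-1)$, where $b$ is the number of branches of $\La$ at $\Fm$, and this is optimal for all $b$ and $s$;
(4) for pointed settings in characteristic zero, the conclusion of Hartwig's finiteness theorem holds for all orders if and only if $s<\infty$.
Statement (4) is false in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Drozd, Futorny and Ovsienko \cite{DFO94} set up a general theory of modules on which a distinguished subalgebra acts locally finitely; it has since been extended by Fillmore \cite{Fil24}. Its basic question is which maximal ideals $\Fm$ of the subalgebra occur as weights of simple modules, in how many of them, and with what multiplicity. For the Galois orders of \cite{FO10}, Futorny and Ovsienko \cite{FO14} proved that the fiber over $\Fm$ is non-empty and finite when a stabilizer group is finite. Schwarz \cite{Sch26} has carried this over to prime characteristic. For principal flag orders, Webster \cite[Sec.~1.2]{Web19} showed that the multiplicities of $\Fm$ add up to at most the order of the stabilizer, under hypotheses which include freeness over the subalgebra. He notes that such a bound is implicit in \cite{FO14}.

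Hartwig \cite{Har21} replaced the group by a coideal subalgebra $\CH$ of a Hopf algebra acting on a noetherian domain $\La$. He defined a quotient $\Stab(\CH,\Fm)$ of $\CH$. His main theorem \cite[Thm.~4.23]{Har21} says that if this quotient is finite-dimensional, then every $\CH$-Galois $\La$-order $F$ has the following property:
\begin{equation}\label{eq:fin}
\text{$\Irr(F,\Fm)$ is finite, and $\dim_\K V^\Fm<\infty$ for all $[V]\in\Irr(F,\Fm)$.}
\end{equation}
Here $\Irr(F,\Fm)$ is the set of isomorphism classes of simple Harish-Chandra modules $V$ whose generalized weight space $V^\Fm$ is nonzero. The purpose of this paper is to weaken the hypothesis as far as possible and to replace the conclusion by an optimal bound.

In Section \ref{sec:settings} we define the \emph{local stabilizer}. Its dimension $s$ satisfies $s\le\dim_\K\Stab(\CH,\Fm)$, and for a group algebra it is the order of the usual stabilizer. In the quantum Borel setting of \cite{Har21}, the space $\Stab(\CH,\Fm)$ is infinite-dimensional for every $\Fm$, whereas $s=1$ away from the origin (Example \ref{ex:borel}). Section \ref{sec:orders} contains the tools: the rank of a completion of $F$, and a comparison of its left and right module structures through local cohomology.

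Section \ref{sec:HC} treats arbitrary settings over arbitrary fields. Theorem \ref{thm:exist} shows that $\Irr(F,\Fm)$ is never empty. Without a hypothesis on the stabilizer, this was known for right modules \cite[Thm.~4.5]{Har21} (see also \cite[Sec.~4]{Sch26}), by an argument which is not left-right symmetric. Theorem \ref{thm:criterion} shows that $s<\infty$ holds exactly when $(F/F\Fm)^\Fm$ is finite-dimensional. Theorem \ref{thm:main} shows that $s<\infty$ implies \eqref{eq:fin} and gives a bound, which over an algebraically closed field reads
\begin{equation}\label{eq:intro}
1\le\sum_{[V]\in\Irr(F,\Fm)}\dim_\K V^\Fm\le 1+b(s-1).
\end{equation}
Here $b$ is the number of associated primes of the completion of $\La$ at $\Fm$. When $\La$ is normal and finitely generated we have $b=1$, so Webster's bound holds for Hopf Galois orders and needs no freeness. The upper bound is attained for every pair $(b,s)$ (Example \ref{ex:sharp}).

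In Section \ref{sec:pointed} we ask whether $s<\infty$ is also necessary for \eqref{eq:fin} to hold for all orders. In positive characteristic it is not (Example \ref{ex:charp}). In characteristic zero we prove that it is, for all \emph{pointed} settings (Theorem \ref{thm:converse}); a single order tests the condition at every $\Fm$. This covers coideal subalgebras of pointed Hopf algebras and, over an algebraically closed field, every setting in which $\CH$ is itself a bialgebra. Thus the failure of \eqref{eq:fin} observed in \cite[Ex.~4.24]{Har21} is an instance of a general fact. We do not know whether pointedness can be dropped from Theorem \ref{thm:converse}. It is not assumed in Sections \ref{sec:orders} and \ref{sec:HC}.

\section{Settings}\label{sec:settings}

The ground field $\K$ is arbitrary unless we say otherwise. Statements in \cite{Har21} are numbered as in the version of May 2021.

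\begin{Definition}[{\cite[Def.~2.1]{Har21}}]
A \emph{setting} $(\CH,\La)$ consists of a left coideal subalgebra $\CH$ of a Hopf algebra $\tilde\CH$ with bijective antipode, and a noetherian integral domain $\La$ which is a left $\tilde\CH$-module algebra. One requires that the action $\tri$ extend to $L=\Frac\La$, and that $\La\#\CH$ act faithfully on $\La$.
\end{Definition}

Thus $\Delta(\CH)\subset\tilde\CH\otimes\CH$, and $xa=(x_{(1)}\tri a)x_{(2)}$ in $L\#\CH$. We view elements of $L\#\CH$ as operators on $L$. They are determined by their restrictions to $\La$.

\begin{Notation}\phantom{X}
\begin{enumerate}
\item We fix a maximal ideal $\Fm\subset\La$ of finite codimension and put $\ka=\La/\Fm$. Let $R$ be the $\Fm$-adic completion of $\La$, let $d=\dim R$, and let $b=|\Ass R|$.
\item For a left or right $\La$-module $V$, we write $V^\Fm$ for the set of elements killed by a power of $\Fm$. This is an exact functor on locally finite modules.
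\item The letters $C,C'$ denote finite-dimensional left coideals of $\tilde\CH$ contained in $\CH$. They form a directed system with union $\CH$. By \cite[Lem.~3.14]{Har21}, $\La C=C\La$ and $LC=CL$.
\end{enumerate}
\end{Notation}

If $\La$ is finitely generated, $b$ is the number of analytic branches at $\Fm$.

The space $\ka\otimes\CH=(\La\#\CH)/\Fm(\La\#\CH)$ is a left $\ka$-vector space and a right $\La$-module. It is the union of the finite-dimensional submodules $\ka\otimes C$.

\begin{Definition}
The \emph{local stabilizer} of $\CH$ at $\Fm$ is $\St(\CH,\Fm)=(\ka\otimes\CH)^\Fm$, taken with respect to the right action. We put
\[ s=\dim_\ka\St(\CH,\Fm),\qquad s_C=\dim_\ka(\ka\otimes C)^\Fm, \]
so that $s=\sup_C s_C$.
\end{Definition}

We recall what is needed about $\Stab(\CH,\Fm)=\CH/\CS(\CH,\Fm)$ from \cite[Sec.~4.4]{Har21}. A \emph{reductor} for a subcoalgebra $D\subset\tilde\CH$ is an element $\sum_iu_i\otimes v_i\in\La\otimes\La$ which is invertible modulo $\Fm\otimes\La+\La\otimes\Fm$ and satisfies $\sum_iu_i(y\tri v_i)=0$ for all $y\in D$. The subspace $\CS(\CH,\Fm)$ is a left coideal, and each $C\subset\CS(\CH,\Fm)$ satisfies $\Delta(C)\subset D\otimes C$ for some $D$ having a reductor.

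\begin{Proposition}\label{prp:compare}
We have $s\le\dim_\K\Stab(\CH,\Fm)$.
\end{Proposition}

\begin{proof}
Let $C\subset\CS(\CH,\Fm)$ and take a reductor as above. For $x\in C$ we have $\sum_iu_ixv_i=\sum_iu_i(x_{(1)}\tri v_i)x_{(2)}=0$. So the reductor kills the $\La\otimes\La$-module $\ka\otimes C$. It also acts invertibly on $(\ka\otimes C)^\Fm$, because $\Fm\otimes\La+\La\otimes\Fm$ acts nilpotently there. Hence $(\ka\otimes C)^\Fm=0$. It follows that $\St(\CH,\Fm)$ embeds into $\ka\otimes\Stab(\CH,\Fm)$.
\end{proof}

\begin{Definition}
A setting is \emph{pointed} if every simple subquotient of the left $\tilde\CH$-comodule $\CH$ is one-dimensional.
\end{Definition}

\begin{Example}\label{ex:count}
In a pointed setting, each composition factor of $\CH$ determines a grouplike element $g\in\tilde\CH$, which acts on $\La$ by an automorphism. The corresponding subquotient of $\ka\otimes\CH$ is $\ka$, with $a\in\La$ acting on the right by $g(a)$. Therefore $s$ is the number of composition factors for which $g(\Fm)=\Fm$. If $\CH$ is the algebra of a monoid of automorphisms, $s$ is the order of the stabilizer of $\Fm$ in that monoid.
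\end{Example}

\begin{Example}\label{ex:pointed}
A setting is pointed if $\tilde\CH$ is pointed. It is also pointed if $\K$ is algebraically closed and $\Delta(\CH)\subset\CH\otimes\CH$.

\begin{proof}
The first claim is clear. For the second it suffices to show that $\CH$ is cocommutative. This is a familiar fact for commutative Hopf Galois extensions (cf.\ \cite{Coh94}). Given $x\in\CH$, write $\Delta x-\Delta^\opp x=\sum_iz_i\otimes h_i$ with $z_i,h_i\in\CH$ and the $h_i$ linearly independent. Since $\La$ is commutative, $\sum_i(z_i\tri a)h_i$ kills $\La$ for every $a\in\La$. Faithfulness gives $z_i\tri a=0$ for all $a$, and then $z_i=0$.
\end{proof}
\end{Example}

\begin{Example}[Quantum Borel setting]\label{ex:borel}
Let $\CH=\K[E]$ and $\La=\K[t]$ as in \cite[Ex.~2.12]{Har21}. Thus $\Delta(E)=E\otimes1+K\otimes E$ and $K\tri t=q^{-1}t$, with $q$ not a root of unity. The composition factors of $\CH$ correspond to $1,K,K^2,\ldots$, so $s=1$ for $\Fm=(t-\lambda)$ with $\lambda\neq0$.

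On the other hand, $\Stab(\CH,\Fm)=\K[E]$ for every $\Fm$. Indeed, if $x\in\K[E]$ is monic of degree $n$, the coefficient of $E^n$ in the first factor of $\Delta(x)$ is $1$. So every nonzero left coideal in $\K[E]$ contains $1$. But a subcoalgebra containing $1$ has no reductor, since $\sum_iu_iv_i=0$ contradicts invertibility. Hence $\CS(\CH,\Fm)=0$.
\end{Example}

\section{Hopf Galois orders}\label{sec:orders}

\begin{Definition}[{\cite[Def.~3.1]{Har21}}]
An \emph{$\CH$-Galois $\La$-order}, or briefly an \emph{order}, is a subalgebra $F$ of $L\#\CH$ which contains $\La$, spans $L\#\CH$ as a left $L$-space, and maps $\La$ into $\La$.
\end{Definition}

Let $F$ be an order and put $F_C=F\cap LC$. Call a $\La\otimes_\K\La$-module a \emph{finite bimodule} if it is finitely generated over each of the two copies of $\La$. By \cite[Thm.~3.18]{Har21}, each $F_C$ is a finite bimodule. For $a\in\La$ let $\ev_a:F\to\La$ be the left $\La$-linear map $X\mapsto X(a)$.

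\begin{Lemma}\label{lem:ev}\phantom{X}
\begin{enumerate}[{\rm (i)}]
\item Every left $L$-linear functional on $LC$ has a nonzero multiple which agrees on $F_C$ with a left $\La$-linear map $F\to\La$.
\item For every left $\La$-submodule $N\subset F$ we have $\dim_\ka N/\Fm N\ge\dim_LLN$, where infinite dimensions are not distinguished.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The functionals $X\mapsto X(a)$ have no common nonzero zero on $LC$, so they span its dual. Now clear denominators.

(ii) Suppose $\dim_LLN\ge n$. By (i) there is a $\La$-linear map $\varphi:N\to\La^n$ whose image has rank $n$. The image is finitely generated, so $\dim_\ka\varphi(N)/\Fm\varphi(N)\ge n$ by Nakayama's lemma.
\end{proof}

Let $B$ be a finite bimodule and let $T$ be the image of $\La\otimes\La$ in $\End_\K(B)$. The commutative ring $T$ is finite over both copies of $\La$. Hence the sets $\Sigma_l$ and $\Sigma_r$ of prime ideals of $T$ containing $\Fm\otimes1$ and $1\otimes\Fm$, respectively, are finite sets of maximal ideals. Writing $B_P^\wedge$ for the $P$-adic completion, we have
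\[
R\otimes_\La B=\prod_{P\in\Sigma_l}B_P^\wedge,\qquad
B\otimes_\La R=\prod_{P\in\Sigma_r}B_P^\wedge.
\]
Define $\hat B=\prod_{P\in\Sigma_l\cap\Sigma_r}B_P^\wedge$. This is the completion of $B$ at $\Fm\otimes\La+\La\otimes\Fm$. The functor $B\mapsto\hat B$ is exact, and it is a direct summand of both $R\otimes_\La-$ and $-\otimes_\La R$. (To compare two bimodules, use the ring $T$ of their direct sum.) In particular $\hat B$ is an $R$-bimodule, finitely generated on each side, and
\begin{equation}\label{eq:weight}
\hat B/\hat B\Fm^j=(B/B\Fm^j)^\Fm,\qquad \hat B/\Fm^j\hat B=(B/\Fm^jB)^\Fm.
\end{equation}
Here the first weight space is for the left action and the second for the right action.

\begin{Definition}
Put $A_C=\hat{F_C}$ and $A=\bigcup_CA_C\subset R\otimes_\La F$.
\end{Definition}

\begin{Lemma}\label{lem:rank}
Let $C\subset C'$, where $C=0$ is allowed. The left $R$-module $A_{C'}/A_C$ embeds into a free module. Its localization at every $\Fp\in\Ass R$ is free of rank $s_{C'}-s_C$. In particular, $A_C=A_{C'}$ if and only if $s_C=s_{C'}$.
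\end{Lemma}

\begin{proof}
The finite bimodules $B=F_{C'}/F_C$ and $B_0=\La C'/\La C$ are contained in $LC'/LC$, and both span it over $L$. Choose nonzero $a,a'\in\La$ with $aB\subset B_0$ and $a'B_0\subset B$. Left multiplication by $a$ is an injective bimodule map $B\to B_0$, whose cokernel is killed on the left by $aa'$. The same is then true of $\hat B\to\hat{B_0}$. As $R$ is flat over $\La$, the element $aa'$ lies in no associated prime of $R$. Finally, $\hat{B_0}$ is a summand of the free module $R\otimes_\La B_0$, so it is free. Its rank is $s_{C'}-s_C$ by \eqref{eq:weight}.
\end{proof}

Let $\CE=H^d_\Fm(R)$ be the top local cohomology module. Every element of $\CE$ is killed by a power of $\Fm$. For every $R$-module $N$ we have $H^d_\Fm(N)\cong\CE\otimes_RN$ naturally, and this is nonzero if $N$ is finitely generated of dimension $d$ \cite[Sec.~6.1]{BS13}. The next lemma lets us pass between left and right.

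\begin{Lemma}\label{lem:swap}
There is an isomorphism of vector spaces $\CE\otimes_R\hat B\cong\hat B\otimes_R\CE$, natural in the finite bimodule $B$.
\end{Lemma}

\begin{proof}
Let $a_1,\ldots,a_n$ generate $\Fm$. Form the \v{C}ech complexes of $\hat B$ for the sequence $(a_i\otimes1)$, for the sequence $(1\otimes a_i)$, and for their concatenation. The third complex projects onto the first two, naturally in $B$. Now $\hat B$ is a module over the noetherian ring $\prod_{P\in\Sigma_l\cap\Sigma_r}T_P^\wedge$, in which the three sequences generate ideals with the same radical. So both projections are quasi-isomorphisms. The $d$-th cohomology groups of the first two complexes are $\CE\otimes_R\hat B$ and $\hat B\otimes_R\CE$.
\end{proof}

\section{Harish-Chandra modules}\label{sec:HC}

\subsection{Generalities}

An $F$-module is a \emph{Harish-Chandra module} if $\La$ acts locally finitely on it. It is then the direct sum of its generalized weight spaces. Modules are left modules, and $\Irr(F^\opp,\Fm)$ refers to right modules.

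The module $P_j=F/F\Fm^j$ is the union of the images of the finite-dimensional $\La$-modules $F_C/F_C\Fm^j$, so it is a Harish-Chandra module. By \eqref{eq:weight},
\begin{equation}\label{eq:P}
P_j^\Fm=A/A\Fm^j,\qquad (F/\Fm^jF)^\Fm=A/\Fm^jA.
\end{equation}
The modules in $\Irr(F,\Fm)$ are precisely the simple quotients of $P_1$.

\subsection{Existence of simple modules}

We prove slightly more than existence, for use in Section \ref{sec:pointed}. The one-sided splitting below is that of \cite[Lem.~3.11]{Har21}. Applying top local cohomology to a split inclusion is a standard device in commutative algebra; see \cite{Hoc83}.

\begin{Theorem}\label{thm:exist}
Let $F$ be an order, and let $g\in F$ act on $\La$ as an algebra automorphism with $g(\Fm)=\Fm$. Then $g\notin F\Fm$ and $g\notin\Fm F$. In particular, $\Irr(F,\Fm)$ and $\Irr(F^\opp,\Fm)$ are both non-empty.
\end{Theorem}

\begin{proof}
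The subspace $B=\La g=g\La$ is a finite bimodule. Since $g(\Fm)=\Fm$, we have $\hat B=R\otimes_\La B=B\otimes_\La R$, which is free on $g$ on either side. The map $X\mapsto X(1)g$ is a left $\La$-linear retraction $F\to B$. This gives $g\notin\Fm F$.

Suppose $g\in F\Fm$, and choose $C$ with $g\in F_C\Fm$. The retraction induces a left $R$-linear retraction $A_C\to\hat B$. Hence $\CE\otimes_R\hat B\to\CE\otimes_RA_C$ is injective. By Lemma \ref{lem:swap}, so is $\hat B\otimes_R\CE\to A_C\otimes_R\CE$. Choose $0\ne e\in\CE$ with $\Fm e=0$. Then $g\otimes e$ is nonzero in the source. It is zero in the target, because $g\in A_C\Fm$. This is a contradiction.

Taking $g=1$, we see that the cyclic modules $F/F\Fm$ and $F/\Fm F$ are nonzero. So they have simple quotients.
\end{proof}

\subsection{Finiteness criterion}

\begin{Theorem}\label{thm:criterion}
For any order $F$ the following are equivalent:
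\begin{enumerate}[{\rm (a)}]
\item $s<\infty$;
\item $A=A_C$ for some $C$;
\item $V^\Fm$ is finite-dimensional for every $F$-module $V$ generated by finitely many elements of $V^\Fm$;
\item $(F/F\Fm)^\Fm$ is finite-dimensional.
\end{enumerate}
They are also equivalent to the right-handed versions of {\rm (c)} and {\rm (d)}.
\end{Theorem}

\begin{proof}
Lemma \ref{lem:rank} gives (a)$\Leftrightarrow$(b). A module as in (c) is a quotient of a finite direct sum of modules $P_j$, so (b)$\Rightarrow$(c) by \eqref{eq:P}. The same holds on the right. The implication (c)$\Rightarrow$(d) is trivial.

Assume (d) or its right-handed version. By \eqref{eq:P} there is a $C$ such that $Q=A/A_C$ satisfies $Q=Q\Fm$ or $Q=\Fm Q$. As $\CE$ is $\Fm$-torsion, we get $Q\otimes_R\CE=0$ or $\CE\otimes_RQ=0$. But $Q$ is the direct limit of the completions of the finite bimodules $F_{C'}/F_C$. By Lemma \ref{lem:swap}, $\CE\otimes_RQ=0$ in both cases.

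Suppose that $s_{C'}>s_C$ for some $C'\supset C$. Apply Lemma \ref{lem:ev}(i) to a basis of the space of functionals on $LC'$ vanishing on $LC$. This yields a left $\La$-linear map $\varphi:F/F_C\to\La^n$ which is injective on $F_{C'}/F_C$. Let $N\subset R^n$ be the image of $Q\subset R\otimes_\La(F/F_C)$ under $R\otimes\varphi$. Then $N$ is finitely generated and contains a copy of $A_{C'}/A_C$. By Lemma \ref{lem:rank} it has dimension $d$. So $\CE\otimes_RN$ is a nonzero quotient of $\CE\otimes_RQ=0$, which is absurd. Hence $s=s_C<\infty$.
\end{proof}

\subsection{Main finiteness theorem}

For a simple module $V$, let $n(V)$ be the dimension of $V^\Fm$ over the division ring $\End_F(V)$.

\begin{Theorem}\label{thm:main}
Let $(\CH,\La)$ be a setting and assume that $s<\infty$. Then every order $F$ satisfies \eqref{eq:fin}, and
\begin{equation}\label{eq:bound}
1\le\sum_{[V]\in\Irr(F,\Fm)}n(V)\le1+b(s-1).
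\end{equation}
If $\K$ is algebraically closed, then $n(V)=\dim_\K V^\Fm$. These statements also hold for $F^\opp$.
\end{Theorem}

\begin{proof}
Each $V^\Fm$ is nonzero and finite-dimensional, by Theorem \ref{thm:criterion}. The division ring $\End_F(V)$ acts faithfully on it, and so equals $\K$ when $\K$ is algebraically closed. The lower bound is Theorem \ref{thm:exist}. For the upper bound, recall that $A=A_C$ for some $C$ with $s_C=s$.

\smallskip\noindent\underline{Step 1}: \emph{$A$ is an inverse limit of finite-dimensional algebras.}
As in \cite{DFO94,Web19}, we use the weight functor $\CW:V\mapsto V^\Fm$ on Harish-Chandra modules. It is the direct limit of the functors $\Hom_F(P_j,-)$. By the Yoneda lemma, evaluation at the cosets $\bar1\in P_j$ gives
\[ \End(\CW)\cong\varprojlim P_j^\Fm=\varprojlim A/A\Fm^j=A. \]
The last equality holds because $A$ is a finitely generated right $R$-module. Thus $A$ is an algebra acting naturally on every $V^\Fm$. Its $R$-bimodule structure is given by multiplication through the natural map $R\to\End(\CW)$. On the left this is clear. On the right it follows from $\eta(a\bar1)=\eta(\bar1)a$ for $\eta\in\End(\CW)$, which holds since right multiplication by $a\in\La$ is an endomorphism of $P_j$.

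Let $I_j\subset A$ be the annihilator of the finite-dimensional module $P_j^\Fm$. These are decreasing ideals of finite codimension, and $I_j\subset A\Fm^j$. Some $\Fm^i$ kills $P_j^\Fm$, and then $A\Fm^i\subset I_j$. Therefore $A=\varprojlim A/I_j$.

\smallskip\noindent\underline{Step 2}: \emph{Idempotents.}
Let $V_1,\ldots,V_r$ be pairwise non-isomorphic modules in $\Irr(F,\Fm)$. Put $D_i=\End_F(V_i)$ and $N=\sum_in(V_i)$. Each $V_i^\Fm$ is a quotient of $P_1^\Fm$, so we have a homomorphism
\[ A/I_1\longrightarrow\prod_{i=1}^r\End_{D_i}(V_i^\Fm). \]
Any $X\in F$, followed by projection onto the $\Fm$-weight space, is an element of $\End(\CW)$. So the homomorphism is surjective, by the Jacobson density theorem for $V_1\oplus\cdots\oplus V_r$. In the target, $1$ is a sum of $N$ nonzero orthogonal idempotents. Such decompositions lift along surjections of finite-dimensional algebras, and hence to $A$ by Step 1. We obtain a decomposition
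\[ A=Ae_1\oplus\cdots\oplus Ae_N \]
into nonzero left $R$-modules.

\smallskip\noindent\underline{Step 3}: \emph{Counting.}
The map $R\otimes\ev_1$ restricts to a surjection $A\to R$. Since $R$ is local, one of the summands, say $Ae_1$, maps onto $R$. So $(Ae_1)_\Fp\ne0$ for every $\Fp\in\Ass R$. By Lemma \ref{lem:rank}, $A_\Fp$ is free of rank $s$ over the local ring $R_\Fp$. Its summands are free, so $(Ae_i)_\Fp\neq0$ for at most $s-1$ indices $i>1$. By the same lemma each $Ae_i$ embeds into a free module, and so $(Ae_i)_\Fp\ne0$ for some $\Fp\in\Ass R$. Hence $N-1\le b(s-1)$. This proves \eqref{eq:bound}, and in particular $\Irr(F,\Fm)$ is finite.

For right modules, use $F/\Fm^jF$ in Step 1. This identifies the bimodule $A=\varprojlim A/\Fm^jA$ with the opposite of the endomorphism algebra of the weight functor. Steps 2 and 3 then apply as before.
\end{proof}

By Proposition \ref{prp:compare}, Theorem \ref{thm:main} contains \cite[Thm.~4.23]{Har21}.

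\begin{Corollary}
Let $\K$ be algebraically closed. Assume that $\La$ is regular at $\Fm$, or is normal and finitely generated. If $s<\infty$, then $\sum_{[V]\in\Irr(F,\Fm)}\dim_\K V^\Fm\le s$ for every order $F$. For a principal flag order, $s$ is the order of the stabilizer of $\Fm$.
\end{Corollary}

\begin{proof}
In both cases $R$ is a domain, so $b=1$. The last statement is Example \ref{ex:count}.
\end{proof}

\begin{Remark}
The proofs in \cite{Har21} use $\hat F_\Fm=\varprojlim F/(\Fm^jF+F\Fm^j)$. This completion cannot replace $A$ in Theorem \ref{thm:criterion}. For the Weyl algebra $F=\mathbb{C}[t]\#\mathbb{C}[\partial]$ and $\Fm=(t)$ we have $s=\infty$. However $t$ acts surjectively on each $F/Ft^j$, so that $\hat F_\Fm=0$.
\end{Remark}

\begin{Example}\label{ex:sharp}
Let $\K$ be algebraically closed of characteristic zero. The upper bound in \eqref{eq:bound} is attained for all prescribed values $b,s\ge1$.

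\begin{proof}
Let $f\in\K[x]$ be squarefree of degree $b$. Put $O=\K[x,y]/(y^s-f)$, $\La=\K+yO$ and $\Fm=yO$. Then $\La$ is a finitely generated domain. Let the group $G$ of $s$-th roots of unity act by scaling $y$, and take $\CH=\K G$. The local stabilizer has dimension $s$. The function $y$ is a local parameter at each of its $b$ zeros, so
\[ R=\K\oplus\bigoplus_{j=1}^b y\K[[y]] \]
has $b$ associated primes. As a module over $R^G$, the ring $R$ is the direct sum of $R^G$ and of $b$ copies of each space $y^i\K[[y^s]]$ with $0<i<s$, one on each branch. These $1+b(s-1)$ summands have local endomorphism rings with residue field $\K$. Hence the dimensions of the simple $\End_{R^G}(R)$-modules add up to $1+b(s-1)$.

Now $F=\End_{\La^G}(\La)$ is an order in $L\#\K G=\End_{L^G}(L)$. Its completion at the central ideal $\Fm\cap\La^G$ is $\End_{R^G}(R)$. Since $\Fm$ is the only maximal ideal of $\La$ above $\Fm\cap\La^G$, the simple modules just counted are pairwise non-isomorphic simple $F$-modules with $V=V^\Fm$.
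\end{proof}
\end{Example}

\section{Pointed settings}\label{sec:pointed}

\subsection{The test order}

Until Section \ref{sec:charp}, the setting is pointed and $\operatorname{char}\K=0$. Put $\CR=L\#\CH$, and let $\Diff(L)$ be the ring of $\K$-linear differential operators on $L$. For $g\in\Aut_\K(\La)$ put $\CR_g=\CR\cap\Diff(L)g$. Define
\[ \SM=\{g\in\Aut_\K(\La)\mid\CR_g\ne0\},\qquad\SM_\Fm=\{g\in\SM\mid g(\Fm)=\Fm\}. \]
Let $\Fa$ be the set of derivations of $L$ which lie in $\CR$ and preserve $\La$. Let $U\subset\CR_1$ be the algebra generated by $\La$ and $\Fa$. The next two lemmas are an analogue for $\CR$ of the Cartier-Kostant description of cocommutative Hopf algebras.

\begin{Lemma}\label{lem:grading}
The set $\SM$ is a monoid contained in $\CR$, and $\CR=\bigoplus_{g\in\SM}\CR_g$ is a grading of the algebra $\CR$. Moreover $s=\sum_{g\in\SM_\Fm}\dim_L\CR_g$.
\end{Lemma}

\begin{proof}
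Let $J_g$ be the kernel of the map $L\otimes_\K L\to L$, $a\otimes a'\mapsto ag(a')$. These are pairwise distinct maximal ideals. An operator $X$ lies in $\Diff(L)g$ if and only if it is killed by a power of $J_g$. Each $LC$ is an $L\otimes L$-module of finite length. It has one composition factor $(L\otimes L)/J_g$ for each composition factor of $C$ whose grouplike element acts as $g$. Primary decomposition gives $\CR=\bigoplus_g\CR_g$, and Example \ref{ex:count} gives the formula for $s$. Clearly $\CR_g\CR_h\subset\CR_{gh}$.

If $g\in\SM$, then some nonzero $X\in\CR$ is killed by $J_g$. This means $X=X(1)g$, so $g\in\CR$. It follows that $\SM$ is a monoid.
\end{proof}

\begin{Lemma}\label{lem:der}
The $\La$-module $\Fa$ is finitely generated, and $LU=\CR_1$. In particular $\CR_1=L$ if $\Fa=0$, and $\dim_L\CR_1=\infty$ otherwise.
\end{Lemma}

\begin{proof}
Choose $a_1,\ldots,a_l\in\La$ generating the $\K$-algebra $\La/\Fm^2$. They generate every $\La/\Fm^j$. A derivation of $\La$ which kills them maps $\La$ into $\bigcap_j\Fm^{j-1}=0$. So $\Fa$ embeds into $\La^l$.

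Note that $LU$ is an algebra. It contains every derivation lying in $\CR$, because each element of $\CR$ has a nonzero multiple in $\La\#\CH$. Let $X\in\CR_1$ have order $n\ge1$, and consider its symbol
\[ \sigma(f_1,\ldots,f_n)=[\cdots[[X,f_1],f_2],\ldots,f_n]\in L\qquad(f_i\in L). \]
It is symmetric. For fixed $f_1,\ldots,f_{n-1}$, the derivation $\sigma(f_1,\ldots,f_{n-1},-)$ equals $Y-Y(1)$, where $Y=[\cdots[X,f_1],\ldots,f_{n-1}]$. So it lies in the finite-dimensional $L$-space $LXL+L\subset\CR$. Choose a basis $\xi_1,\ldots,\xi_r$ for the span of these derivations, and $c_1,\ldots,c_r\in L$, such that $\xi_i(c_j)=\delta_{ij}$. By symmetry,
\[ \sigma(f_1,\ldots,f_n)=\sum_{i_1,\ldots,i_n}\sigma(c_{i_1},\ldots,c_{i_n})\,\xi_{i_1}(f_1)\cdots\xi_{i_n}(f_n). \]
Thus $\frac1{n!}\sum\sigma(c_{i_1},\ldots,c_{i_n})\xi_{i_1}\cdots\xi_{i_n}\in LU$ has the same symbol as $X$. Induction on $n$ gives $X\in LU$.

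Finally, the $n$-th power of a nonzero derivation has order exactly $n$, so these powers are linearly independent over $L$.
\end{proof}

Let $\SM^\times$ be the group of units of $\SM$.

\begin{Definition}
The \emph{test order} is $F^\sharp=\bigoplus_{g\in\SM}F^\sharp_g$, where
\[
F^\sharp_g=\begin{cases}Ug,&g\in\SM^\times,\\
\{X\in\CR_g\mid X(\La)\subset\La\},&g\notin\SM^\times.\end{cases}
\]
\end{Definition}

\begin{Lemma}\label{lem:test}
$F^\sharp$ is an $\SM$-graded order containing $\SM$. The projection of $F^\sharp$ onto $U\rtimes\SM^\times=\bigoplus_{g\in\SM^\times}Ug$ is an algebra homomorphism.
\end{Lemma}

\begin{proof}
Units normalize $\La$ and $\Fa$, hence $U$. Since $\SM$ is contained in a group, a product $gh$ is a unit of $\SM$ only if both $g$ and $h$ are. Therefore $F^\sharp_gF^\sharp_h\subset F^\sharp_{gh}$, and the components indexed by non-units span an ideal. For a unit $g$ we have $\CR_g=\CR_1g=LF^\sharp_g$ by Lemma \ref{lem:der}. For other $g$, clearing denominators gives $\CR_g=LF^\sharp_g$. The remaining conditions hold by construction.
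\end{proof}

\subsection{Necessity of the stabilizer condition}

We use two known results, both in characteristic zero. First, in the enveloping algebra of a finite-dimensional Lie algebra, every semiprime ideal is an intersection of primitive ideals \cite[3.1.15]{Dix96}. As such an algebra is noetherian, each of its quotients has nilpotent Jacobson radical. Second, if the group algebra of a group $G$ over a field is semilocal, then $G$ is finite \cite{LW76}.

\begin{Theorem}\label{thm:converse}
Let $(\CH,\La)$ be a pointed setting over a field of characteristic zero. The following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $L\#\CH$ contains no nonzero derivation, and $\SM_\Fm$ is finite;
\item $s<\infty$;
\item every order satisfies \eqref{eq:fin};
\item the test order satisfies \eqref{eq:fin}.
\end{enumerate}
When they hold, $s=|\SM_\Fm|$. In {\rm (c)} and {\rm (d)} one may use right modules instead of left modules.
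\end{Theorem}

\begin{proof}
Assume (a). Then $\SM_\Fm$ is a finite submonoid of a group, hence a group. So $\CR_g=\CR_1g=Lg$ for $g\in\SM_\Fm$, and $s=|\SM_\Fm|$ by Lemma \ref{lem:grading}. The implication (b)$\Rightarrow$(c) is Theorem \ref{thm:main}, and (c)$\Rightarrow$(d) is trivial.

Assume (d), and put $F=F^\sharp$ and $F'=U\rtimes\SM^\times$. We deduce (a). The argument for right modules is the mirror image, since Theorem \ref{thm:exist} covers both sides.

\smallskip\noindent\underline{Step 1}: \emph{Every $\xi\in\Fa$ preserves $\Fm$.}
Suppose that $a\in\Fm$ and $\xi(a)\notin\Fm$. After multiplying $\xi$ by an element of $\La$, we may assume that $\xi(a)\equiv1\pmod\Fm$. By Theorem \ref{thm:exist} there is some $[V]\in\Irr(F,\Fm)$, and $V^\Fm$ is finite-dimensional by (d). Since $\xi(\Fm^{j+1})\subset\Fm^j$, the operator $\xi$ preserves $V^\Fm$. The commutator $[\xi,a]=\xi(a)$ acts unipotently on $V^\Fm$. So it has trace $\dim_\K V^\Fm\neq0$, which is impossible.

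\smallskip\noindent\underline{Step 2}: \emph{Let $S\subset F'$ be a subalgebra containing $\La$, with $\Fm S=S\Fm$. Suppose that $F'$ is a free $S$-module on each side, with bases containing $1$. Then the Jacobson radical of $S/\Fm S$ has finite codimension.}

Let $W$ be a simple $S/\Fm S$-module. By Lemma \ref{lem:test}, $F'\otimes_SW$ is an $F$-module. It contains $W$ and is generated by any nonzero vector of $W$. So it has a simple quotient $V$. The map $W\to V$ is nonzero, hence embeds $W$ into $V^\Fm$. By (d) there are only finitely many possibilities for $V$, and each $V^\Fm$ is a finite-dimensional $S$-module. Therefore $S/\Fm S$ has finitely many simple modules, all finite-dimensional.

\smallskip\noindent\underline{Step 3}: \emph{$\Fa=0$.}
By Step 1 we have $\Fm U=U\Fm$, so Step 2 applies to $S=U$. The algebra $U/\Fm U$ is generated by the image of $\La+\Fa$. This image is closed under commutators, and it is finite-dimensional by Lemma \ref{lem:der}. So $U/\Fm U$ is a quotient of the enveloping algebra of a finite-dimensional Lie algebra. It is noetherian, and its Jacobson radical is nilpotent and of finite codimension. Hence it is finite-dimensional. Lemma \ref{lem:ev}(ii) now gives $\dim_LLU<\infty$, and so $\Fa=0$ by Lemma \ref{lem:der}.

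\smallskip\noindent\underline{Step 4}: \emph{Every $g\in\SM_\Fm$ has finite order.}
Suppose that $g$ has infinite order. It preserves the weight spaces $V^\Fm$. By (d) there is a nonzero polynomial $f$ with $f(0)=0$ such that $x=f(g)$ kills $V^\Fm$ for all $[V]\in\Irr(F,\Fm)$. Then
\[ F(1-x)+F\Fm=F. \]
Indeed, otherwise some simple module would contain a vector $v\ne0$ with $\Fm v=0$ and $v=xv$, whereas $xv=0$.

The module $P_1=F/F\Fm$ is $\SM$-graded. Right multiplication by $g$ is well defined on it, since $\Fm g=g\Fm$. We have shown that $y(1-x)=\bar1$ for some $y\in P_1$. The equation persists if we discard the components of $y$ whose degrees are not integer powers of $g$. It implies
\[ y=\bar1\,(1+x+\cdots+x^{n-1})+yx^n\qquad(n\ge1). \]
Write $(1-f(z))^{-1}=\sum_{j\ge0}c_jz^j$. Multiplication by $x^n$ raises the exponent of $g$ by at least $n$. Taking $n$ large, we find that the component of $y$ of degree $g^j$ is the coset of $c_jg^j$, for each $j\geq 0$. Infinitely many $c_j$ are nonzero, because $1-f$ is not constant. Also $g^j\notin F\Fm$ by Theorem \ref{thm:exist}. So $y$ has infinitely many nonzero components, a contradiction.

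\smallskip\noindent\underline{Step 5}: \emph{$\SM_\Fm$ is finite.}
By Step 4, $\SM_\Fm$ is a subgroup of $\SM^\times$. The kernel $G$ of its action on $\ka$ has finite index. By Step 3, $F'=\La\rtimes\SM^\times$. Step 2 applies to $S=\La\rtimes G$, and shows that the group algebra $S/\Fm S=\ka G$ is semilocal. So $G$ is finite by \cite{LW76}.
\end{proof}

\subsection{Positive characteristic}\label{sec:charp}

Finally we show that Theorem \ref{thm:converse} needs its hypothesis on the characteristic, even for group algebras acting linearly.

\begin{Example}\label{ex:charp}
Let $\K$ be an infinite field of characteristic $p$. Let $G=(\K,+)$ act on $\La=\K[x_1,y_1,x_2,y_2]$, with $c\in G$ fixing $x_i$ and sending $y_i$ to $y_i+cx_i$. Take $\CH=\K G$, and let $\Fm$ be the ideal of the origin. Then $s=\infty$. Nevertheless, for every order $F$, the set $\Irr(F,\Fm)$ consists of a single one-dimensional module.

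\begin{proof}
We first show that $F\subset\La\#\K G$. Suppose that the coefficients of $X=\sum_gf_gg\in F$ have maximal pole order $n\ge1$ along an irreducible polynomial $\pi$. Reducing $\pi^nX$ modulo $\pi$ gives a nontrivial linear relation among the homomorphisms $\La\to\Frac(\La/\pi\La)$ induced by the elements of $G$. These are pairwise distinct, since $\pi$ does not divide both $x_1$ and $x_2$. This contradicts Dedekind's independence theorem.

Let $I\subset F$ be the kernel of the character which kills $\Fm$ and sends $G$ to $1$. Any $X\in I$ lies in $S=\La\#\K G_0$ for some finite $p$-group $G_0\subset G$. The algebra $S$ is a finite module over its central noetherian subalgebra $\La^{G_0}$. Put $\Fn=\Fm\cap\La^{G_0}$. The ideal generated by $\Fm$ in the finite-dimensional algebra $S/\Fn S$ is nilpotent, with quotient the local algebra $\K G_0$. So some power of $X$ lies in $\Fn S$. By the Artin-Rees lemma for the submodule $F\cap S$ of $S$, we get $X^j\in(F\cap S)\Fn\subset F\Fm$ for large $j$.

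Let $V$ be simple and let $0\ne v\in V$ satisfy $\Fm v=0$. If $Iv\ne0$, then $Iv=V$, so $v=Xv$ for some $X\in I$. Then $v=X^jv=0$ for large $j$, a contradiction. Hence $Iv=0$ and $V\cong F/I$.
\end{proof}
\end{Example}

\end{document}
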